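\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{hypothesis}[definition]{Hypothesis}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Far}{\operatorname{Far}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\plant}{\texttt{Plant}}
\newcommand{\young}{\texttt{GreedyYoung}}

\title{Limits on the Success Frequency of Algorithms for Finding Kemeny-Election Winners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The winner problems of the voting systems of Dodgson, Young, and Kemeny are all complete for $\Theta_2^p$. Yet Homan and Hemaspaandra showed that on almost all elections with enough voters, a greedy algorithm finds the Dodgson winners and knows that it has done so. We prove that Kemeny's system has no such algorithm, assuming that finite-rank spiked Wigner matrices are hard to detect far below the spectral threshold. Under this hypothesis, every polynomial-time algorithm that never vouches for a wrong answer fails to vouch for any Kemeny winner in \emph{almost all} elections. This holds whenever the number of voters lies between a polylogarithm and a polynomial of the number of candidates, and it extends to Kemeny scores and rankings. In contrast, we prove unconditionally that in the same range a greedy algorithm almost always finds and certifies all Young scores. This confirms a conjecture of Xia and Zheng, with its hardness half resting on the stated hypothesis.
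\end{abstract}

\section{Introduction}

Eleven people must choose among $a$, $b$, and $c$. From best to worst, five of them vote $(a,b,c)$, four vote $(b,c,a)$, and two vote $(c,a,b)$. Then $a$ beats $b$ by seven to four, $b$ beats $c$ by nine to two, and $c$ beats $a$ by six to five. There is thus no \emph{Condorcet winner}, i.e., no candidate who beats every rival. Three classical systems deal with this by making a smallest repair. Dodgson's swaps adjacent candidates in votes until there is a Condorcet winner. Young's deletes voters instead. Here, deleting two voters of the second kind elects~$a$. Kemeny's finds a ranking that contradicts the fewest of the voters' pairwise preferences, here $(a,b,c)$, and elects its first candidate.

In the worst case the three systems are equally hard. Each has a winner problem that is complete for $\Theta_2^p$, the class of problems solvable by parallel access to NP~\cite{HHR,RSV,HSV}. But worst-case hardness in voting has repeatedly turned out to say little about typical elections. The standard test is \emph{impartial culture}, in which each of $n$ voters independently ranks the $m$ candidates uniformly at random. Homan and Hemaspaandra~\cite{HH}, and independently McCabe-Dansted, Pritchard, and Slinko~\cite{MPS}, showed that Dodgson winners are then almost always easy to find if $n$ is large enough. The algorithm of~\cite{HH} is \emph{self-knowingly correct}: It marks each answer ``definitely'' or ``maybe,'' and an answer marked ``definitely'' is right on every input. Do the other two systems, and above all Kemeny's, the standard one for rank aggregation, have such algorithms too?

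We show that the answers differ. For Young's system we give a greedy, self-knowingly correct algorithm that computes every candidate's score, except with probability $O(m^2)e^{-\Omega(n^{1/3})}$ (Theorem~\ref{t:young}). Our main result, Theorem~\ref{t:main}, is that Kemeny's system lies at the opposite extreme. Suppose that $(\log_2 m)^{200}\le n\le m^{O(1)}$. Then, under Hypothesis~\ref{h:wigner}, \emph{for every polynomial-time self-knowingly correct algorithm, the fraction of elections in which it declares any candidate to be definitely a Kemeny winner tends to zero}. The same is true of computing the Kemeny score or a Kemeny ranking. An exact algorithm becomes self-knowingly correct when it is given a time limit. So every exact method, including integer programming and branch and bound, takes superpolynomial time on almost all elections.

No technique is known for deriving a statement of this kind from $\mathrm{P}\ne\mathrm{NP}$, and our theorem is conditional on an average-case hypothesis from statistics. It says that a sufficiently faint signal of constant rank, hidden in an $N\times N$ Gaussian matrix, cannot be reliably detected in time $2^{O(N^{0.6})}$. The reduction itself is unconditional. It turns any Kemeny heuristic that succeeds on one percent of elections into a detection algorithm that beats the spectral threshold by an arbitrarily large constant factor.

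Much is known about Kemeny's system in other models. It is NP-hard~\cite{BTT}, even for three voters~\cite{Peters}, and it has a polynomial-time approximation scheme~\cite{KS}. It is exactly solvable with high probability when the votes are concentrated around a true ranking~\cite{BM}. None of this decides its complexity under impartial culture.

The work closest to ours is that of Xia and Zheng~\cite{XZ21,XZ22}, who prove Kemeny's system hard in semi-random models. There are two main differences. First, in their models an adversary chooses, or slightly biases, the distribution of each vote, and so can encode a worst-case instance. This lets them use a worst-case assumption, but it does not reach the uniform distribution. They close~\cite{XZ22} by conjecturing that on average the Young score is easy with high probability while the Kemeny score remains hard. Our two theorems establish the two halves of this conjecture, which we read as being about determining the scores. Second, their results concern scores and rankings, while ours also covers the identity of the winner. This requires a different argument, since a hard subproblem buried in a long ranking need not affect who is first. To our knowledge, ours is the first average-case hardness result for winner determination under impartial culture.

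Our strategy is \emph{computationally quiet planting}, which we take from work on certifying bounds for random optimization problems~\cite{BKW,BBKMW}. One hides in a random instance a structure that changes the answer but cannot be efficiently noticed. Simply planting a ranking will not do, since the candidates' win counts give it away~\cite{KSY}. We instead plant a discrete Hilbert matrix. Its operator norm is bounded, but sorting its rows and columns extracts a logarithmically large gain. This phenomenon goes back to Menshov's work on orthogonal series~\cite{Men}. We plant the matrix a polylogarithmic distance below the top of the field, among candidates chosen according to how a given front-runner $c$ fares against them. Every optimal ranking must then promote some candidates against whom $c$ does badly, or demote some against whom $c$ does well. As a result, $c$ cannot be first.

\section{Kemeny and Young Elections}\label{s:def}

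An \emph{election} consists of $m\ge2$ candidates and $n$ votes, each a strict linear order of the candidates. Let $M_{ab}$ be $n^{-1/2}$ times the number of voters preferring $a$ to $b$ minus the number preferring $b$ to $a$. For an antisymmetric matrix $V$, sets $S,T$ of candidates, and an ordering $\sigma$ of some or all of the candidates, write
\[
V(S,T)=\sum_{a\in S,\,b\in T}V_{ab},\qquad H_V(\sigma)=\sum_{a\text{ before }b\text{ in }\sigma}V_{ab}.
\]
A ranking $\sigma$ of all the candidates contradicts $\frac12\bigl(n\binom m2-\sqrt n\,H_M(\sigma)\bigr)$ pairwise preferences. The minimum of this number is the \emph{Kemeny score}. The rankings that attain it, i.e., that maximize $H_M$, are the \emph{Kemeny rankings}. The \emph{Young score} of $c$ is the largest size of a set of voters for which $c$ is a Condorcet winner, or $0$ if there is no such set. The Young winners are the candidates with the highest Young score.

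\medskip
\noindent\textbf{Decision Problem:} \texttt{KemenyWinner}\\
\textbf{Instance:} An election and a candidate $c$.\\
\textbf{Question:} Is $c$ first in some Kemeny ranking?
\medskip

We generate a uniformly random election from independent \emph{utilities} $x_{ai}$, uniform on $[0,1]$. Voter $i$ prefers $a$ to $b$ if $x_{ai}>x_{bi}$. With $\psi(t)=\sgn(t)-2t$, we have
\begin{equation}\label{e:decomp}
M_{ab}=z_a-z_b+W_{ab},\qquad
z_a=\frac1{\sqrt n}\sum_i(2x_{ai}-1),\qquad
W_{ab}=\frac1{\sqrt n}\sum_i\psi(x_{ai}-x_{bi}).
\end{equation}
We think of $z_a$ as the strength of $a$ and of $W$ as noise. On $[0,1]^2$ the function $\psi(x-y)$ is bounded by $1$, has mean square $1/3$, and integrates to zero in each variable separately. We refer to each candidate by its \emph{index}, which is its place in the order of decreasing strength, so that $z_1>z_2>\dots>z_m$. (An algorithm that is handed the election sees the original names.) We write $[t]=\{1,\dots,t\}$, and $\sigma(a)$ is the position of $a$ in $\sigma$.

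We now state our hypothesis. A \emph{prior} is a finitely supported distribution $\nu$ on some $\mathbb R^q$ with mean zero and identity covariance. Given $\nu$ and $\lambda>0$, the \emph{spiked Wigner problem} is to tell apart two distributions of an array $Y=(Y_{uv})_{1\le u<v\le N}$. In the \emph{null} case the entries are independent standard Gaussians. In the \emph{spiked} case
\[
Y_{uv}=Y^0_{uv}+\frac{\lambda}{\sqrt N}\langle\xi_u,\xi_v\rangle,
\]
where $Y^0$ is null and the hidden labels $\xi_1,\dots,\xi_N$ are drawn independently from $\nu$.

\begin{hypothesis}\label{h:wigner}
There is a $\lambda>0$ such that, for every prior and every randomized test for the spiked Wigner problem that runs in time $2^{O(N^{0.6})}$, the sum of the test's two error probabilities is bounded away from zero for all large $N$.
\end{hypothesis}

For $\lambda>1$ the largest eigenvalue detects the spike. The prevailing prediction is that for \emph{every} $\lambda<1$ and every fixed prior, detection with vanishing error needs time $2^{N^{1-o(1)}}$. This is the Gaussian form of the Kesten--Stigum conjecture for community detection~\cite{DKMZ}, and Hypothesis~\ref{h:wigner} asks for considerably less. The prediction is supported by lower bounds against low-degree polynomials, proved in~\cite{KWB} for rank one and in~\cite{BBKMW} for every fixed rank. General conjectures that pass from low-degree bounds to hardness have algebraic counterexamples~\cite{BHJK,Mao}. We assume only the concrete statement above, to which those examples do not apply.\footnote{As is customary, we describe algorithms as operating on real numbers. Carrying polynomially many bits changes their output distributions by exponentially small amounts, which affects none of our conclusions.}

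\section{The \texttt{GreedyYoung} and \texttt{Plant} Algorithms}\label{s:alg}

This section presents our heuristic for Young scores (Figure~\ref{f:young}) and the algorithm behind our reduction (Figure~\ref{f:plant}). We use the following notion from~\cite{HH}, extended to allow randomization.

\begin{definition}
An algorithm for a problem is \emph{self-knowingly correct} if it labels each of its answers ``definitely'' or ``maybe,'' and, on all inputs and in all runs, each answer labeled ``definitely'' is correct.
\end{definition}

\begin{figure}[t]
\young$(E,c)$
\begin{enumerate}\itemsep0pt
\item For each $d\ne c$, let $D_d$ be the number of voters who prefer $d$ to $c$. Let $D=\max_d D_d$ and $r=\max(0,2D-n+1)$.
\item Sort the voters by increasing number of candidates ranked below $c$, breaking ties by name.
\item Scan the voters in this order until $r$ have been deleted. Delete the current voter unless, for some $d$, more than $D-D_d$ deleted voters would then prefer $c$ to $d$.
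\item If $r$ voters were deleted, return $(n-r,\text{``definitely''})$. Otherwise return $(0,\text{``maybe''})$.
\end{enumerate}
\caption{The \young\ algorithm}\label{f:young}
\end{figure}

The algorithm \plant\ turns an array $Y$ into an election. To describe it we need a prior, some parameters, and a way to edit votes without changing strengths.

\paragraph{The prior.} For $q\ge2$ and $s,t\in\{0,\dots,q-1\}$, let
\[
F_{st}=\frac1{q\sin\bigl(\pi(t-s+\frac12)/q\bigr)}.
\]
The matrix $F$ is orthogonal. Indeed, put $\phi_u=q^{-1/2}(e^{\mathrm i\pi(2j-q+1)u/q})_{j=0}^{q-1}$. Then $(\phi_s)_s$ and $(\phi_{t+1/2})_t$ are orthonormal bases, and summing a geometric series gives $\langle\phi_{t+1/2},\phi_s\rangle=(-1)^{t-s}F_{st}$. Also, $F_{st}<0$ exactly if $s>t$. The absolute values in each row and column are the numbers $\alpha_k=1/(q\sin(\pi(k+\frac12)/q))$, $0\le k<q$. Since $\alpha_k=\alpha_{q-1-k}$,
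\begin{equation}\label{e:hilbert}
h:=\sum_k\alpha_k\ge\max\Bigl(1,\frac{\ln q}\pi\Bigr),\qquad
\sum_{s>t}|F_{st}|=\sum_k(q-1-k)\alpha_k=\frac{(q-1)h}2.
\end{equation}
Let $\mathbf e_s$ be the standard basis vectors and $\mathbf f_t$ the columns of $F$. Our prior $\nu_q$ is uniform on the $4q$ vectors $\pm\sqrt q\,\mathbf e_s$ and $\pm\sqrt q\,\mathbf f_t$. It has mean zero and identity covariance.

\paragraph{The parameters.} Given $\lambda$, $q$, and $m$, put
\begin{gather*}
L=\lceil\ln m\rceil,\quad \ell=\ln L,\quad m'=L^{18},\quad w=\lfloor L^{7/4}\rfloor,\quad N=2w,\quad K=10^6,\\
G=\frac{\lambda h}{\sqrt{10\pi}},\quad g=G\sqrt w,\quad \rho=\frac{C_1w^{3/2}}G,\quad p=\Bigl\lfloor\frac\rho{\sqrt L}\Bigr\rfloor,\\
I^+=(p-2Kw,\,p-Kw],\qquad I^-=(p+Kw,\,p+2Kw].
\end{gather*}
Here $C_1$ is an absolute constant that is fixed in the proof of Lemma~\ref{l:loses}. By~\eqref{e:hilbert} we can make the constant $G$ as large as we like by choosing $q$, and we always take $G\ge C_1$. Thus $w=o(p)$ and $p\le L^{17/8}$. The planting happens near index $p$, where there are about $\rho$ candidates per unit of strength.

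\paragraph{Editing votes.} Group the voters into pairs $(2j-1,2j)$. For each candidate $a$ and pair $j$, record the interval with endpoints $x_{a,2j-1}$ and $x_{a,2j}$, and the sign $\epsilon_{aj}=\sgn(x_{a,2j-1}-x_{a,2j})$. The intervals, together with the last voter's utilities if $n$ is odd, form the \emph{skeleton}. The skeleton determines $z$, and given the skeleton the signs are independent and fair.

If the intervals of $a$ and $b$ in pair $j$ are disjoint or nested, the pair's contribution to $\sqrt nM_{ab}$ does not depend on the signs, and we put $U_{abj}=0$. Otherwise the intervals \emph{cross}. The contribution is then $U_{abj}(1+\epsilon_{aj}\epsilon_{bj})$, where $U_{abj}=1$ if $a$'s interval is the higher one and $U_{abj}=-1$ if not. So
\begin{equation}\label{e:signs}
\sqrt n\,M_{ab}=(\text{a function of the skeleton})+\sum_jU_{abj}\epsilon_{aj}\epsilon_{bj}.
\end{equation}

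\begin{figure}[t]
\plant$(Y,c)$, where $c\le m'$ is an index
\begin{enumerate}\itemsep0pt
\item Draw independent uniform utilities for $m$ candidates and $n$ voters.
\item Let $A$ consist of the $w$ members $a$ of $I^+\setminus\{c\}$ with the largest $W_{ca}$, and $B$ of the $w$ members $b$ of $I^-\setminus\{c\}$ with the smallest $W_{cb}$. When subscripting $Y$, identify $A$ with $\{1,\dots,w\}$ and $B$ with $\{w+1,\dots,2w\}$.
\item Let $Y'=(Y+\sqrt3\,Y'')/2$, where $Y''$ is a fresh null array.
\item For each $b\in B$ do the following.
\begin{enumerate}\itemsep0pt
\item Let $J_b=\{j:U_{cbj}=0\}$, and let $R_b$ be the $J_b\times A$ matrix with entries $U_{abj}\epsilon_{aj}$. If $R_b^{\top}R_b$ is singular, go on to the next $b$.
\item Let $Q_b=R_b(R_b^{\top}R_b)^{-1/2}$. Draw a standard Gaussian vector $\zeta'_b\in\mathbb R^{J_b}$, and let
$\zeta_b=Q_b\,(Y'_{ab})_{a\in A}+(I-Q_bQ_b^{\top})\zeta'_b$.
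\item For each $j\in J_b$, reset $\epsilon_{bj}$ to $\sgn\zeta_b(j)$.
\end{enumerate}
\item Return the election given by the skeleton and the current signs.
\end{enumerate}
\caption{The \plant\ algorithm}\label{f:plant}
\end{figure}

Both algorithms clearly run in time polynomial in $m$ and $n$.

\begin{theorem}\label{t:basic}
\begin{enumerate}
\item \young\ is self-knowingly correct for the Young score.
\item Step 4 of \plant\ changes neither $z$ nor row $c$ of $W$. If $Y$ is null, the final utilities are independent and uniform, and so the output is a uniformly random election.
\end{enumerate}
\end{theorem}

\begin{proof}
For item 1, some rival leads $c$ by $2D-n$ votes, and a deletion reduces that lead by at most one. So $r$ deletions are necessary. If the algorithm makes $r$ deletions, the lead of each $d$ becomes at most $(2D_d-n)-r+2(D-D_d)\le-1$. So $r$ deletions suffice.

For item 2, the first claim follows from~\eqref{e:signs} and the definition of $J_b$. For the same reason, $A$ and $B$ are determined by the skeleton, the signs of $c$, and the signs $\epsilon_{dj}$ with $U_{cdj}\ne0$. Condition on these and on the signs of all candidates outside $B$. This fixes every $Q_b$, and it leaves the signs $\epsilon_{bj}$ with $b\in B$ and $j\in J_b$ independent and fair. The columns of $Q_b$ are orthonormal. So for null $Y$ the $\zeta_b$ are independent standard Gaussian vectors, and the new signs are again independent and fair.
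\end{proof}

\section{Analysis of the Correctness Frequency of Kemeny Heuristics}\label{s:kemeny}

In this section we fix $\beta>0$, let $m\to\infty$, and assume $L^{200}\le n\le m^\beta$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $L^{-\omega(1)}$, uniformly in $n$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a subscript indicates otherwise, and $O_q$ may also depend on $\lambda$. How large $m$ must be may depend on all constants. We omit roundings that do not matter.

The intuition is as follows. Rearranging $\Theta(w)$ candidates near index $p$ costs about $w^3/\rho=Gw^{3/2}/C_1$ in the strength part of~\eqref{e:decomp}. The noise can repay only $O(w^{3/2})$, so in a random election such a rearrangement does not happen. A spike repays $\Omega(Gw^{3/2})$, and so forces $A$ and $B$ to interleave. By the choice of $A$ and $B$, this costs $c$ an amount $\Omega(w)$ against the first $p$ or so candidates. The strength of $c$ is worth only about $p/\sqrt L=o(w)$ against them.

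\begin{theorem}\label{t:tech}
For every $\lambda>0$ there is a $q$ for which the following hold.
\begin{enumerate}
\item In a uniformly random election, w.o.p.\ every Kemeny winner has index at most $m'$.
\item If $Y$ is spiked, with strength $\lambda$ and prior $\nu_q$, then for each $c\le m'$, w.o.p.\ $c$ is not a Kemeny winner of $\plant(Y,c)$.
\end{enumerate}
\end{theorem}

Two definitions separate the probabilistic and deterministic parts of the proof. For a set $S$ of candidates, let $\ent(S)=\sum_{a\in S}\ln(2+|a-p|/w)$.

\begin{definition}
The pair $(z,W)$ is \emph{regular} if the following hold, with suitable absolute constants.
\begin{itemize}\itemsep1pt
\item[(R1)] $\max_a|z_a|=O(\sqrt L)$, $z_1-z_{m'}=O(\ell^2/\sqrt L)$, and $z_{p-2Kw}-z_{p+2Kw}=O(w/\rho)$. If $j-i\ge\max(L^{1.1},j/L^2)$, then $z_i-z_j=\Omega\bigl((j-i)/(j\sqrt L)\bigr)$.
\item[(R2)] $|W_{ab}|=O(\sqrt L)$ for all $a,b$, and $|W_{ab}|=O(\ell)$ for $a,b\le m'$.
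\item[(R3)] For disjoint $S$ and $T$, the ratio $|W(S,T)|/(|S||T|)$ is $O(L^{-7/2})$ if $|S|,|T|\ge L^8$. It is $O((L\ell)^{-1/2})$ if $S,T\subseteq[m']$ and $|S|,|T|\ge L\ell^2$.
\item[(R4)] For all $a$, $|W(a,[p])|=O(\sqrt{pL})$, and $|W(a,[t])|=O(tL^{-3/2})$ for all $t\ge L^{15}$.
\item[(R5)] For all $a\le m'$, all $S\subseteq[m']$, and all orderings $\sigma$ of $S$,
\[
|W(a,S)|=O\bigl(\sqrt{|S|(w+\ent(S))}\bigr),\qquad |H_W(\sigma)|=O\bigl(|S|\sqrt{w+\ent(S)}\bigr).
\]
\end{itemize}
\end{definition}

\begin{definition}
Let $A\subseteq I^+$ and $B\subseteq I^-$ have size $w$, and let $\Delta$ be an antisymmetric matrix that vanishes outside $A\times B$ and $B\times A$. Let $\gain(\sigma)$ be the sum of $\Delta_{ba}$ over those $a\in A$ and $b\in B$ for which $b$ precedes $a$ in $\sigma$. We call $\Delta$ \emph{admissible} if
\begin{itemize}\itemsep1pt
\item[(D1)] its entries have absolute value at most $L^{-3/4}$,
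\item[(D2)] the absolute values in each row sum to at most $g$, and
\item[(D3)] some ordering $\tau$ of $A\cup B$ has $\gain(\tau)\ge gw/200$.
\end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t:tech}]
We use the lemmas that follow. Item 1 is immediate from Lemma~\ref{l:regular} and from Lemma~\ref{l:coarse} with $\Delta=0$.

For item 2, Lemma~\ref{l:effect} shows that w.o.p.\ the output has margins $z_a-z_b+W_{ab}+\Delta_{ab}$, where $\Delta$ is admissible. Here $W$ is entrywise within $n^{-1/5}\le L^{-40}$ of the noise matrix of a uniformly random election, and it agrees with that matrix in row $c$. So small a change preserves (R1)--(R5), with slightly larger constants. Hence, by Lemma~\ref{l:regular}, w.o.p.\ $(z,W)$ is regular, $W_{ca}\ge1/200$ on $A$, and $W_{cb}\le-1/200$ on $B$. Choose $q$ so that $G$ is large enough for Lemma~\ref{l:loses}, and apply that lemma.
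\end{proof}

We begin with the two probabilistic lemmas. Besides the usual Chernoff, Hoeffding, and Bernstein bounds, we use the following known results. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{t:known}
\begin{enumerate}
\item (Freedman~\cite{Fre}.) Consider a martingale that starts at $0$ and has increments bounded by $R$ in absolute value. The probability that its final absolute value is at least $t$ while its conditional variances sum to at most $v$ is at most $2\exp(-t^2/(2v+2Rt/3))$.
\item (Cram\'er; see~\cite[Chapter VIII]{Petrov}.) If $S_n$ is the sum of $n$ independent copies of a fixed bounded variable of mean $0$ and variance $1$, then $\Pr(S_n>t\sqrt n)=(1-\Phi(t))(1+O((1+|t|^3)/\sqrt n))$ for $|t|\le n^{1/6}$.
\item (Borell~\cite{Bor}.) If $Y,Y''$ are independent standard Gaussian vectors, $Y'=(Y+\sqrt3Y'')/2$, and $f_1,f_2\ge0$, then $\E[f_1(Y)f_2(Y')]\ge(\E\sqrt{f_1(Y)})^2(\E\sqrt{f_2(Y')})^2$.
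\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:regular}
For independent uniform utilities, w.o.p.\ $(z,W)$ is regular. Moreover, w.o.p., for each $c\le m'$, each of $I^+$ and $I^-$ has at least $w$ members $a$ with $W_{ca}\ge1/200$ and at least $w$ with $W_{ca}\le-1/200$.
\end{lemma}

\begin{proof}
\emph{Strengths.} Hoeffding's inequality gives the bound on $\max|z_a|$. Let $V_i$ be the probability that a fresh candidate's strength exceeds $z_i$, and let $V_0=0$. Then $V_1<\dots<V_m$ are uniform order statistics. So w.o.p.\ $V_1\ge e^{-\ell^2}/m$, and $V_j-V_i=\Theta((j-i)/m)$ whenever $j-i\ge L^{1.1}$. Let $f(z)=\ln(1-\Phi(\sqrt3z))$. By Cram\'er's theorem, $f(z_i)=\ln V_i+O(L^{-10})$. We have $|f'|=O(\sqrt L)$ on $[z_m,z_1]$. Since $z_{m'}=\Omega(\sqrt L)$, we have $|f'|=\Theta(\sqrt L)$ on $[z_{m'},z_1]$. Now (R1) follows from $(V_j-V_i)/V_j\le\ln(V_j/V_i)\le(V_j-V_i)/V_i$ and $\ln(V_{m'}/V_1)=O(\ell^2)$.

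\emph{A tail bound.} The indices depend on the utilities, so bounding the noise takes some care. Let $\mathcal G$ be the event that, for all $a\ne b$ and all $i$, with $r=n-i+1$,
\begin{itemize}\itemsep0pt
\item the empirical distribution function of $x_{ai},\dots,x_{an}$ is within $L/\sqrt r$ of the uniform one, and
\item $r^{-2}\sum_{i',i''\ge i}\psi(x_{ai'}-x_{bi''})=O(L^2/r)$.
\end{itemize}
This event holds w.o.p. Its first part follows from the Dvoretzky--Kiefer--Wolfowitz inequality. Given the first part for $b$, the function $x\mapsto r^{-1}\sum_{i''\ge i}\psi(x-x_{bi''})$ is $O(L/\sqrt r)$ everywhere and has integral zero. So the second part follows from Hoeffding's inequality. Each failure probability is $e^{-\Omega(L^2)}$.

Call a sum of $k$ terms $\pm W_{ab}$, over distinct unordered pairs of indices fixed in advance, a \emph{$k$-sum}. We claim that for every $k$-sum $Z$ with $k\le L^{36}$ and every $u\in[1,L^{20}]$,
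\begin{equation}\label{e:tail}
\Pr\bigl(\mathcal G\text{ and }|Z|>4\sqrt{ku}\bigr)\le2e^{-u}.
\end{equation}
Condition on each candidate's unordered set of $n$ utilities, which fixes the indices, and then reveal the voters one by one. At step $i$ each candidate independently picks one of its $r$ remaining values uniformly. Voter $i$ contributes to $\sqrt nZ$ an amount bounded by $k$. On $\mathcal G$ its conditional mean is $O(kL^2/r)$.

Its conditional second moment is $k/3+O(k^2L/\sqrt r)$. Indeed, under uniform utilities the $k$ terms would be uncorrelated, and a product of two terms depends on at most four utilities and has bounded variation in each. Summing over $i$, the conditional means total $O(kL^2\ln n)\le\sqrt n$ and the conditional variances total at most $kn$. Freedman's inequality with $t=3\sqrt{kun}\le n$ and $R=2k$ gives~\eqref{e:tail}.

\emph{Properties (R2)--(R4).} These are union bounds over~\eqref{e:tail}. For (R2) take $u=3L$ and $u=\ell^2$. For (R3) it suffices, by averaging over subsets, to treat $|S|=|T|=s$, where $s$ is the stated minimum size. Take $u=3sL$ and $u=40s\ell$, respectively. For (R4) take $u=4L$, after cutting $[t]$ into intervals with lengths between $L^4$ and $2L^4$.

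\emph{Property (R5).} We have
\[
\sum_{S\subseteq[m']}e^{-2\ent(S)}\le\exp\Bigl(\sum_a(2+|a-p|/w)^{-2}\Bigr)\le e^{2w}.
\]
So $u=3w+2\ent(S)$ gives the first bound. For the second we use the halving argument familiar from random tournaments~\cite{dlV}. Cut $\sigma$ into halves, cut these into halves, and so on. At most $4|S|^22^{-j}$ pairs are first separated at level $j$. Given $S$, their contribution to $H_W(\sigma)$ is one of at most $2^{j|S|}$ sums. Apply~\eqref{e:tail} to these sums with $u_j=3w+2\ent(S)+2j|S|$. The total failure probability is $O(e^{-w})$. Since $|S|=O(\ent(S))$, the sum of $8|S|\sqrt{2^{-j}u_j}$ over $j$ is as claimed.

\emph{The final claim.} Let $I$ be $I^+$ or $I^-$. Two random intervals cross with probability $1/3$, so w.o.p.\ every two candidates cross in at least $n/7$ pairs. Given such a skeleton and the signs of $c$, the $W_{ca}$ are independent by~\eqref{e:signs}. By the central limit theorem, for $a\neq c$ each has absolute value at least $1/10$ with probability at least $1/3$. So w.o.p.\ $\sum_{a\in I}|W_{ca}|\ge|I|/40$.

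By~\eqref{e:tail} with $u=L$ and $u=|I|$, w.o.p.\ $W(c,I)=o(|I|)$ and $|W(c,S)|\le4\sqrt{|S||I|}$ for all $S\subseteq I$. Thus the positive terms $W_{ca}$ sum to at least $|I|/100$, and the set $S=\{a\in I:W_{ca}\ge1/200\}$ has $W(c,S)\ge|I|/200$. Hence $|S|\ge|I|/640000\ge w$. The negative terms are handled in the same way.
\end{proof}

\begin{lemma}\label{l:effect}
Let $Y$ be spiked with prior $\nu_q$, and let $Y^0$ be its null part. Run $\plant(Y,c)$ and $\plant(Y^0,c)$ with the same internal randomness, and call the resulting margins $M$ and $M^0$. Then w.o.p.\ there is an admissible $\Delta$ such that every entry of $M-M^0-\Delta$ has absolute value at most $n^{-1/5}$.
\end{lemma}

\begin{proof}
Let $\mu=\lambda/(2\sqrt{5\pi N})$, so that $g=2h\mu w$. For $a\in A$ and $b\in B$ put $\Delta_{ab}=\mu\langle\xi_a,\xi_b\rangle$. This is $O_q(L^{-7/8})$, which gives (D1). W.o.p.\ each label occurs $(1+o(1))w/(4q)$ times in each of $A$ and $B$. Each nonzero row then has absolute sum $(1+o(1))\mu w(1+h)/2\le g$, which gives (D2).

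For (D3), form a block from the members of $A$ with labels $+\sqrt q\,\mathbf e_s$ and the members of $B$ with labels $+\sqrt q\,\mathbf f_t$, in the order $\mathbf e_0,\mathbf f_0,\mathbf e_1,\mathbf f_1,\dots$. Let $\tau$ list the rest of $A$, then this block, then the rest of $B$. A member of $B$ precedes a member of $A$ exactly if both are in the block and $t<s$. So by~\eqref{e:hilbert},
\[
\gain(\tau)=(1+o(1))\Bigl(\frac w{4q}\Bigr)^2\mu q\,\frac{(q-1)h}2\ge(1-o(1))\frac{gw}{128}.
\]

It remains to compare the margins. For $b\in B$ and $d\ne b$, define $u_d^b\in\mathbb R^{J_b}$ by $u_d^b(j)=U_{dbj}\epsilon_{dj}$, except that $u_d^b(j)=0$ if $d\in B$ and $j\in J_d$. The columns of $R_b$ are the $u_a^b$ with $a\in A$. The length $D$ of a random interval has density $2(1-D)$, and another random interval crosses it with probability $2D(1-D)$. So for three candidates fixed by name, the probability that $b$'s interval is crossed by $a$'s and not by $c$'s is $\frac13-\frac2{15}=\frac15$. Hoeffding's inequality, with a union bound over all names $a,b,c,d$ and both forms of $u_d^b$, shows that w.o.p.
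\begin{equation}\label{e:gram}
\langle u_d^b,u_a^b\rangle=\tfrac n{10}\mathbf 1[d=a]+O(L\sqrt n)\qquad(a\in A,\ b\in B,\ d\ne b).
\end{equation}
Condition on the labels and on an outcome of step 1 that satisfies~\eqref{e:gram}. Then no $b$ is skipped, and $(R_b^\top R_b)^{-1/2}=\sqrt{10/n}\,(I+O(wL/\sqrt n))$ in operator norm.

In the run on $Y^0$ the $\zeta_b$ are independent standard Gaussian vectors. In the run on $Y$ they are shifted by $v_b=Q_by_b$, where $y_b(a)=\lambda\langle\xi_a,\xi_b\rangle/(2\sqrt N)$. Thus $\|v_b\|_2=\|y_b\|_2=O_q(1)$. Putting $y_b(d)=0$ for $d\notin A$, we get from~\eqref{e:gram} that
\begin{equation}\label{e:shift}
\langle u_d^b,v_b\rangle=\sqrt{n/10}\;y_b(d)+O_q(wL).
\end{equation}
The two runs disagree on $\epsilon_{bj}$ with probability at most $|v_b(j)|$. This sign has mean $0$ in the run on $Y^0$, and mean $2\Phi(v_b(j))-1=\sqrt{2/\pi}\,v_b(j)+O(|v_b(j)|^3)$ in the run on $Y$.

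Only margins that involve some $b\in B$ can differ. By~\eqref{e:signs}, $\sqrt n(M_{db}-M^0_{db})$ is a sum over $j$ of independent bounded terms whose variances total $O_q(\sqrt n)$. By Bernstein's inequality, w.o.p.\ all these sums are within $Ln^{1/4}$ of their means. For $d\notin B$, by~\eqref{e:shift} the mean is
\[
\sqrt{2/\pi}\,\langle u_d^b,v_b\rangle+O_q(1)=\sqrt n\,\Delta_{db}+O_q(wL).
\]
For $d\in B$, the pairs $j$ in exactly one of $J_b$ and $J_d$ contribute $O_q(wL)$ to the mean, again by~\eqref{e:shift}. Those in both contribute at most $\sum_j|v_b(j)v_d(j)|=O_q(1)$. Dividing by $\sqrt n$ completes the proof.
\end{proof}

The remaining lemmas are deterministic. The first three show that a Kemeny ranking stays close to the order of strength. A \emph{cut} of a ranking is a gap between two consecutive positions.

\begin{lemma}\label{l:swap}
Let $\sigma$ maximize $H_M$, where $M_{ab}=z_a-z_b+V_{ab}$, and let $P$ be a prefix of $\sigma$. Let $0<\gamma\le v$ and $k\ge2$. Suppose that $|V_{ab}|\le v$ on $P$, and that $|V(S,T)|\le\gamma|S||T|/4$ for all disjoint $S,T\subseteq P$ of size at least $k$. Then for some $\kappa=O(k(v/\gamma)\ln|P|)$ the following holds for all real $y$. No cut has both $\kappa$ members of $P$ of strength at most $y$ before it and $\kappa$ members of $P$ of strength at least $y+\gamma$ after it.
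\end{lemma}

\begin{proof}
Suppose that some cut does, and let $\eta=\gamma/(20v)$. Group the distances $1,2,\dots$ from the cut into the $O(\eta^{-1}\ln|P|)$ classes $[(1+\eta)^i,(1+\eta)^{i+1})$. There is a set $S_1$ of $k$ of the weak candidates in one class, and a set $S_2$ of $k$ of the strong ones in one class. Let $d_1$ and $d_2$ be their least distances from the cut. Then $\eta d_1,\eta d_2>k-1$. So the set $T$ of the $d_1+d_2-2$ candidates between $S_1$ and $S_2$ satisfies $|T|\ge k$, $\eta|T|\ge1$, and $2|T|\ge d_1+d_2$.

Exchanging $b\in S_1$ with $a\in S_2$ increases $H_M/2$ by $M_{ab}+\sum_d(M_{ad}+M_{db})$, where $d$ ranges over the candidates between them. These are the members of $T$ and at most $2\eta|T|$ others. The terms $z_d$ cancel, so the increase is at least
\[
\gamma|T|+V(a,T)-V(b,T)-5\eta v|T|.
\]
Its average over $a$ and $b$ is at least $(\gamma-\gamma/2-\gamma/4)|T|>0$. This contradicts the optimality of~$\sigma$.
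\end{proof}

In the next three lemmas, $(z,W)$ is regular, $\Delta$ is admissible or zero, $M_{ab}=z_a-z_b+W_{ab}+\Delta_{ab}$, and $\sigma$ is any ranking that maximizes $H_M$. Let $P_t$ be the set of its first $t$ candidates.

\begin{lemma}\label{l:coarse}
$[2p]\subseteq P_{L^{15}}\subseteq[m']$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:swap} to the whole ranking, with $V=W+\Delta$, $v=O(\sqrt L)$, $\gamma=L^{-3}$, and $k=L^8$. Its hypotheses hold by (R2), (R3), (D1), and the bound $|\Delta(S,T)|\le gw\le L^3$. We get $\kappa=O(L^{12.5})$.

Let $t\ge L^{15}$. We claim that $|[t]\setminus P_t|\le2t/L^2$. If not, the cut after position $t$ has at least $t/L^2\ge\kappa$ candidates of index at most $t-t/L^2$ after it, and at least as many of index above $t$ before it. By (R1) their strengths differ by $\Omega(L^{-5/2})\ge\gamma$, a contradiction. All entries of $M$ are $O(\sqrt L)$. So by (R4) and (D2), for every $a$,
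\begin{equation}\label{e:row}
M(a,P_t)=\sum_{b\le t}(z_a-z_b)+O(tL^{-3/2}).
\end{equation}

Suppose that $a\le2p$ and $t:=\sigma(a)-1\ge L^{15}$. The sum in~\eqref{e:row} is at least $\frac t2(z_{t/4}-z_{t/2})-O(p\sqrt L)=\Omega(t/\sqrt L)$. So $M(a,P_t)>0$, and moving $a$ to the front improves $\sigma$.

Suppose instead that $\sigma(a)\le L^{15}$ and $a>m'$, and take $t=L^{17}$. The sum in~\eqref{e:row} is at most $-t(z_t-z_{2t})=-\Omega(t/\sqrt L)$, while $|M(a,P_{\sigma(a)})|=O(tL^{-3/2})$. So $M(a,P_t\setminus P_{\sigma(a)})<0$, and moving $a$ to position $t$ improves $\sigma$.
\end{proof}

Since $G$ is only a constant, we also need a bound near position $p$ that loses no logarithmic factor. A \emph{scale} is a number $s=2^iw\le p/100$ with $i\ge0$. The \emph{span} of $a$ is the interval with endpoints $a$ and $\sigma(a)$. Let $\Seg(s)$ be the set of candidates with positions in $[p-8s,p+8s]$. Let $\Far(s)$ be the set of candidates whose spans meet $[p-8s,p+8s]$ and have length greater than $s$. By Lemma~\ref{l:coarse}, $\Seg(s)\subseteq[m']$. By (R1),
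\begin{equation}\label{e:gap}
z_i-z_j=\Omega((j-i)/\rho)\qquad\text{if }j\le2p\text{ and }j-i\ge L^{1.1}.
\end{equation}
For an ordering of a segment, let $\Inv$ be the sum of $z_a-z_b$ over its \emph{inversions}, the pairs $a<b$ with $b$ before $a$. When only that segment is reordered,
\begin{equation}\label{e:parts}
H_M=\text{constant}-2\Inv+H_W(\text{the segment})+2\gain.
\end{equation}

\begin{lemma}\label{l:fine}
There are $C_2$ and $r_0$, depending only on $C_1$, and a $\kappa=O(L^{3/2}\ell^4)$, such that for every scale $s\ge r_0w$,
\begin{enumerate}
\item $|\Far(s)|\le C_2w(w/s)^{1/3}+\kappa$, and
\item every set $X\subseteq[m']$ of candidates whose spans meet $[p-8s,p+8s]$ has $\ent(X)=O(|X|\ln(2s/w)+w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s^*$ be the largest scale. We first show that item 1 for all scales $s'\ge s$ implies item 2 for $s$. If $a\in X$ and $|a-p|>9s'$, then $a\in\Far(s')$. Each term of $\ent(X)$ is $O(\ell)$, and hence
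\[
\ent(X)=O\Bigl(|X|\ln(2s/w)+\sum_{s\le s'\le s^*}|\Far(s')|+\ell\,|\Far(s^*)|\Bigr).
\]
The last two terms total at most $5C_2r_0^{-1/3}w+o(w)$, because $\kappa\ell=o(w)$ and $s^*/w=\Omega_q(L^{3/8})$. We choose $r_0\ge4$, after $C_2$, so that this total is at most $w$.

We prove item 1 by downward induction. For $s^*$, apply Lemma~\ref{l:swap} to $P_{L^{15}}$ with $v=O(\ell)$, $k=L\ell^2$, and $\gamma=\Theta(1/\sqrt L)$, the lower bound in~\eqref{e:gap} for $j-i=s^*/4$. Its hypotheses hold by Lemma~\ref{l:coarse}, (R2), (R3), and (D1). It yields a number $\kappa_0=O(L^{3/2}\ell^4)$, which is less than $s^*/4$.

The span of each $a\in\Far(s^*)$ contains one of at most $40$ intervals $[i,i+s^*/2]\subseteq[p-9s^*,p+9s^*]$, where $i$ is a multiple of $s^*/2$. Fix $i$. At least $s^*/4$ candidates of index at least $i+s^*/4$ precede position $i+s^*/2$. So fewer than $\kappa_0$ candidates have $a\le i$ and $\sigma(a)\ge i+s^*/2$. Likewise, at least $s^*/4$ candidates of index at most $i+s^*/4$ follow position $i$. So fewer than $\kappa_0$ candidates have $a\ge i+s^*/2$ and $\sigma(a)\le i$. (All these candidates lie in $P_{L^{15}}$, by Lemma~\ref{l:coarse}.) Thus $|\Far(s^*)|\le\kappa:=80\kappa_0$.

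Now assume item 1 for all scales at least $2s$. Then item 2 holds for $2s$, and $|\Far(2s)|\le w\le s/4$. Let $D=\Far(s)\setminus\Far(2s)$. The span of each $a\in D$ has length in $(s,2s]$ and lies within $10s$ of $p$. If $\sigma(a)>a+s$, then at least $3s/4$ candidates of index at least $a+s/4$ precede $a$. Those outside $\Seg(2s)$ belong to $\Far(2s)$, so at least $s/2$ lie in $\Seg(2s)$. The case $\sigma(a)<a-s$ is symmetric. Each inversion is counted at most twice, so by~\eqref{e:gap} the segment $\Seg(2s)$ has $\Inv=\Omega(|D|s^2/\rho)$.

Sorting this segment by index does not improve $\sigma$. So by~\eqref{e:parts}, (R5), item 2, and (D2), we have $\Inv=O(s^{3/2}\sqrt{\ln(2s/w)})+gw$. Since $\rho\le w^{3/2}$ and $gw\rho=C_1w^3$,
\[
|D|=O\Bigl(w\sqrt{(w/s)\ln(2s/w)}+C_1w(w/s)^2\Bigr)\le C_3w(w/s)^{1/3},
\]
where $C_3$ depends only on $C_1$. Take $C_2=5C_3$. Then $2^{-1/3}C_2+C_3\le C_2$, which completes the induction.
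\end{proof}

\begin{lemma}\label{l:loses}
For a suitable absolute constant $C_1$ and all sufficiently large constants $G$, the following holds. Let $\Delta$ be admissible, let $c\in[m']\setminus(A\cup B)$, and suppose that $W_{ca}\ge1/200$ on $A$ and $W_{cb}\le-1/200$ on $B$. Then $c$ is not first in $\sigma$.
\end{lemma}

\begin{proof}
We choose $C_1$ first, then a power of two $r\ge\max(r_0,2K)$, and then $G$, each large in terms of the preceding ones. Let $s=rw$. By (R5) and Lemma~\ref{l:fine}, every ordering of $\Seg(s)$ has
\begin{equation}\label{e:noise}
|H_W|=O_r(w^{3/2})=O_r(gw/G).
\end{equation}

\emph{Step 1: $A$ and $B$ interleave.} Obtain $\sigma'$ from $\sigma$ by sorting $\Seg(s)$ by index, and then permuting its members from $A\cup B$ among their own places so that they follow the order $\tau$ of (D3). All inversions of the new segment are among the indices in $(p-2Kw,p+2Kw]$. By (R1), its $\Inv$ is $O(w^3/\rho)=O(gw/C_1)$. Fix $C_1$ so that this is at most $gw/1000$.

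The members of $A\cup B$ outside $\Seg(s)$ lie in $\Far(s)$. So by (D2), $\gain(\sigma')\ge\gain(\tau)-g|\Far(s)|$. As $\sigma$ is optimal, \eqref{e:parts}, \eqref{e:noise}, and Lemma~\ref{l:fine} give
\[
\gain(\sigma)\ge\frac{gw}{200}-g|\Far(s)|-\frac{gw}{1000}-O_r\Bigl(\frac{gw}G\Bigr)\ge\frac{gw}{400}.
\]
Let $P$ be any prefix of $\sigma$. If $b$ precedes $a$, then $b\in P$ or $a\notin P$. So by (D2),
\begin{equation}\label{e:mix}
|A\setminus P|+|B\cap P|\ge w/400.
\end{equation}

\emph{Step 2: the other candidates hardly move.} Call the candidates outside $A\cup B$ \emph{ordinary}. Choose a prefix $P$ with exactly $p-w$ ordinary members, which is as many as $[p]$ has. Then $p-w\le|P|\le p+w$, and $P\subseteq[m']$. Let $X^+$ and $X^-$ be the sets of ordinary members of $[p]\setminus P$ and of $P\setminus[p]$. They have the same size, say $x$. Their members' spans meet $[p-w,p+w]$, so their members outside $\Seg(s)$ lie in $\Far(s)$.

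Let $y=\lfloor(x-|\Far(s)|)/2\rfloor$, and suppose that $y\ge L^{1.1}$. Exchange $y$ members of $X^+\cap\Seg(s)$ of index at most $p-y$ with $y$ members of $X^-\cap\Seg(s)$. The strength part of $H_M(\sigma)$ is $\sum_az_a(m+1-2\sigma(a))$. The two members of an exchanged pair differ in strength by $\Omega(y/\rho)$, by~\eqref{e:gap}. They lie on opposite sides of the end of $P$, so the distances between them total at least $y^2$. Hence the strength part grows by $\Omega(y^3/\rho)$, while $\gain$ is unchanged.

By optimality and~\eqref{e:noise}, $y^3=O_r(\rho w^{3/2})=O_r(w^3/G)$. So for large $G$, whether or not $y\ge L^{1.1}$, we have $x\le2C_2r^{-1/3}w$. For large $r$, Lemma~\ref{l:fine} then gives $\ent(X^\pm)=O(w)$, and (R5) gives
\begin{equation}\label{e:small}
|W(c,X^+)|+|W(c,X^-)|=O(\sqrt{xw})\le w/160000.
\end{equation}

\emph{Step 3: $c$ loses to $P$.} We have $\sqrt{pL}\le L^{25/16}=o(w)$. So by (R4), \eqref{e:mix}, and~\eqref{e:small},
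\begin{align*}
W(c,P)&=W(c,[p])-W(c,A\setminus P)+W(c,B\cap P)-W(c,X^+)+W(c,X^-)\\
&\le o(w)-w/80000+w/160000.
\end{align*}
By (R1), $\sum_{a\in P}(z_c-z_a)\le2p(z_1-z_{m'})=O(L^{13/8}\ell^2)=o(w)$. Row $c$ of $\Delta$ is zero. Hence $M(c,P)<0$. If $c$ were first, moving it to the end of $P$ would improve $\sigma$.
\end{proof}

This completes the proof of Theorem~\ref{t:tech}. We can now prove our main result.

\begin{theorem}\label{t:main}
Assume Hypothesis~\ref{h:wigner}, and fix $\beta>0$. Draw an election uniformly at random from those with $m$ candidates and $n$ voters. As $m\to\infty$, each of the following probabilities tends to zero, uniformly over $(\log_2m)^{200}\le n\le m^\beta$.
\begin{enumerate}
\item For any polynomial-time self-knowingly correct algorithm for \textup{\texttt{KemenyWinner}}, the probability that it answers (``yes'', ``definitely'') for at least one candidate.
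\item For any polynomial-time self-knowingly correct algorithm for finding a Kemeny ranking, the probability that it answers ``definitely.''
\item For any polynomial-time self-knowingly correct algorithm for the Kemeny score, the probability that it answers ``definitely.''
\end{enumerate}
\end{theorem}

\begin{proof}
For item 1, suppose that for some algorithm $\mathcal A$ the probability is at least $\varepsilon>0$ for infinitely many pairs $(m,n)$. Let $\lambda>0$ be arbitrary, and take $q$ from Theorem~\ref{t:tech}. We build a test for arrays $Y$ whose dimension has the form $N=2\lfloor L^{7/4}\rfloor$.

The test goes through all allowed pairs $(m,n)$ with $\lceil\ln m\rceil=L$. It estimates the success probability of $\mathcal A$ for each from $e^L$ samples, and it keeps the best pair. For infinitely many $L$, with probability $1-o(1)$, this pair has success probability at least $\varepsilon/2$. Next, for each $c\le m'$, the test runs $\plant(Y,c)$ independently $L^{40}$ times and asks $\mathcal A$ whether $c$ wins. It says ``null'' if some answer is (``yes'', ``definitely''), and ``spiked'' otherwise. Its running time is $2^{O(L)}=2^{O(N^{4/7})}$, and $4/7<0.6$.

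If $Y$ is spiked, then by Theorem~\ref{t:tech}.2 and a union bound over the $L^{58}$ runs, w.o.p.\ the candidate asked about never wins. Since $\mathcal A$ is self-knowingly correct, the test then says ``spiked.''

Let $Y$ be null. By Theorems~\ref{t:basic}.2 and~\ref{t:tech}.1, for some $c\le m'$ a single run gives (``yes'', ``definitely'') with probability at least $(\varepsilon/2-o(1))/m'\ge L^{-19}$. Let $f(Y')\in[0,1]$ be the probability of this given the array $Y'$ of step 3. Let $\mathcal B$ be the set of $Y$ for which $\E[f(Y')\mid Y]<L^{-39}$. By Borell's inequality,
\[
L^{-39}\Pr(\mathcal B)\ge\E[\mathbf 1_{\mathcal B}(Y)f(Y')]\ge\Pr(\mathcal B)^2L^{-38},
\]
so $\Pr(\mathcal B)\le1/L$. For $Y\notin\mathcal B$, all $L^{40}$ runs fail with probability at most $e^{-L}$. Thus both error probabilities tend to zero along an infinite sequence of $N$. As $\lambda$ was arbitrary, this contradicts Hypothesis~\ref{h:wigner}.

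Item 2 follows from item 1, since the first candidate of a Kemeny ranking is a winner.

For item 3, we turn a score algorithm that succeeds with probability at least $\varepsilon$ into a winner algorithm that succeeds with probability at least $\varepsilon-o(1)$. From the score of an election $E$ one can compute
\[
X_c(E)=\max_\sigma H_M(\sigma)-\sum_aM_{ca}
=\max_\sigma\Bigl(H_M(\sigma\text{ without }c)+2\sum_{a\text{ before }c}M_{ac}\Bigr).
\]
On input $(E,c)$, draw utilities from their conditional distribution given $E$. For $t=0,\dots,L$, form $E_t^c$ by replacing each $x_{ci}$ with $x_{ci}^{1+\theta_t}$, where $\theta_t=tn^{-3/4}$. Answer (``yes'', ``definitely'') if there are $t<t'$ such that
\begin{itemize}\itemsep0pt
\item the score algorithm says ``definitely'' on both $E_t^c$ and $E_{t'}^c$,
\item for every $a\ne c$, $M_{ac}$ is strictly larger in $E_{t'}^c$ than in $E_t^c$, and
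\item $X_c(E_t^c)=X_c(E_{t'}^c)$.
\end{itemize}
Otherwise answer ``maybe.''

Raising $c$ in some votes increases $H_M$ for the rankings that start with $c$ by at least as much as for any other ranking. So raising a winner keeps it a winner and creates no new winners. If $c$ does not win $E_t^c$, the second condition forces $X_c(E_{t'}^c)>X_c(E_t^c)$. Hence the three conditions imply that $c$ wins $E_t^c$, and therefore $E$. So the algorithm is self-knowingly correct.

Now let $E$ be uniformly random, and fix $c$ by name. The new utilities $y_i$ of $c$ in $E_t^c$ have joint density $\prod_i(1+\theta_t)^{-1}y_i^{-\theta_t/(1+\theta_t)}$. Outside a set of volume $e^{-\Omega(L^2)}$ we have $|n+\sum_i\ln y_i|\le L\sqrt n$, and there this density is $\exp(O(n\theta_t^2+\theta_tL\sqrt n))=1+o(1)$. So for every event $\mathcal E$,
\[
\Pr(E_t^c\in\mathcal E)\ge(1-o(1))\Pr(E\in\mathcal E)-m^{-2}.
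\]
Let $c^*(E)$ be the winner with the smallest name. Take for $\mathcal E$ the event that $c^*=c$ and the score algorithm says ``definitely,'' and sum over $c$. By the previous paragraph, $c^*(E_t^c)=c$ implies $c^*(E)=c$. We conclude that for $c=c^*(E)$ and each $t$, with probability at least $\varepsilon-o(1)$ the election $E_t^c$ is won by $c$ and has its score labeled ``definitely.''

By averaging, with probability at least $\varepsilon-o(1)$ this holds for two values $t<t'$. These meet the first condition. They meet the third because both values of $X_c$ equal the maximum of $H_M$ over the rankings of the other candidates. Finally, between consecutive values of $t$, each voter moves $c$ below a given $a$ with probability $\Omega(n^{-3/4})$. So w.o.p.\ the second condition holds for all $c$ and all $t<t'$. This contradicts item 1.
\end{proof}

\section{Analysis of the Correctness Frequency of \texttt{GreedyYoung}}\label{s:young}

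Young's system behaves differently for a simple reason. Only about $\sqrt n$ voters need to be deleted, and there are that many who rank $c$ almost last. Such a voter has to be passed over only if he or she ranks one of $c$'s few most dangerous rivals lower still.

\begin{theorem}\label{t:young}
There is an absolute constant $C$ such that, for all $m\ge2$ and $n\ge1$, the probability that \young\ answers ``maybe'' for some candidate of a uniformly random election is at most $Cm^2e^{-n^{1/3}/C}$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Fix a candidate $c$ by name. Let $k=\lfloor\delta n^{1/3}\rfloor$ for a small absolute constant $\delta>0$, and let $s=\lceil\sqrt{nk}\rceil$. We show that each of the following fails with probability at most $O(m+n)e^{-\Omega(k)}$.
\begin{itemize}\itemsep0pt
\item[(a)] $r\le s/2$.
\item[(b)] Each rival is ranked below $c$ by fewer than $10k$ of the first $s$ voters of the scan.
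\item[(c)] At most $k$ rivals $d$ have $D_d>D-10k$.
\end{itemize}
This suffices. By (b), one of the first $s$ voters can be passed over only because of a rival counted in (c). So at most $10k^2\le s/2$ of them are passed over, and by (a) the scan reaches $r$ deletions. A union bound over $c$ then gives the theorem.

Claim (a) follows from Hoeffding's inequality. For (b), let $p_i$ be the fraction of the rivals that voter $i$ ranks below $c$. Then $\Pr(p_i\le4s/n)\ge2s/n$. So, except with probability $e^{-\Omega(s)}$, the first $s$ voters all have $p_i\le4s/n$. Given the $p_i$, the count in (b) is a sum of independent indicators with mean at most $4s^2/n\le5k$, and the Chernoff bound applies.

For (c), condition on the utilities of $c$. Except with probability $e^{-\Omega(n)}$, we have $\sum_ix_{ci}(1-x_{ci})\ge n/8$. The $D_d$ are now independent copies of a sum of independent indicators. Let $\mu$ be its mean and $f$ its probability mass function. By Hoeffding's inequality, $D\le\mu+s$ except with probability $me^{-2k}$.

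Let $\theta=72s/n$. The distribution proportional to $e^{\theta j}f(j)$ is again that of a sum of independent indicators. Its mean is at least $\mu+\theta e^{-\theta}n/8\ge\mu+3s$. Such a distribution is unimodal, with its mode within $1$ of its mean~\cite{Dar}. Hence $f(j+1)\ge e^{-\theta}f(j)$ for $j\le\mu+2s$. For small $\delta$ we have $10k\theta\le1$. So for every integer $t\le\mu+s$,
\[
\Pr(t<D_d\le t+10k)\ge e^{-1}\Pr(t-10k<D_d\le t).
\]
If the expected number of rivals in $(t-10k,t]$ is at most $k/2$, then more than $k$ lie there with probability $e^{-\Omega(k)}$. Otherwise, $(t,t+10k]$ is empty with probability $e^{-\Omega(k)}$. Take a union bound over $t$. For $t=D$ the upper interval is empty, so the lower one holds at most $k$ rivals.
\end{proof}

\section{Conclusion and Open Directions}

Worst-case complexity puts the systems of Dodgson, Young, and Kemeny in the same class. Frequency of self-knowing correctness separates them. With enough voters, Dodgson and Young winners can almost always be found and certified by greedy algorithms. Under Hypothesis~\ref{h:wigner}, Kemeny winners can almost never be certified by any polynomial-time algorithm.

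Our proof makes essential use of self-knowingness, since an algorithm that may err can simply be wrong on the planted elections. Can the Kemeny winner be \emph{guessed} correctly with probability $1-o(1)$ in polynomial time? Also, our obstruction involves only polylogarithmically many candidates. We do not know whether quasipolynomial time suffices to certify the winner of almost every election. We have not tried to optimize the exponent $200$, but our method does need the number of voters to grow, and the case of a constant number of random voters is open. Finally, it would be valuable to derive Theorem~\ref{t:main} from the rank-one case of Hypothesis~\ref{h:wigner}, or from a cryptographic assumption.

\end{document}
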